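\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quantization for the Gross-Pitaevskii equation]
{Quantization of the interaction strength for a two dimensional Gross-Pitaevskii model with general trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
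We study positive standing waves of unit mass for the two dimensional Gross-Pitaevskii equation with attractive interaction strength $a$. The trap is arbitrary on bounded sets and grows regularly at infinity. First, with no assumption on energy, Morse index or shape, we prove that every positive solution with large $a$ is a superposition of well separated Townes solitons, and that $a$ lies within $O(1/\log^2a)$ of an integer multiple of the Townes mass $a_*$. Hence no positive solution exists for a set of values of $a$ of density one, and layers along curves never occur. We also find the balance law obeyed by every limit density. Next, if the trap has a strict local maximum, we construct a solution for every $a\in(na_*,\,na_*+\kappa/\log^2n]$ and every large $n$. For ring-shaped traps we determine the optimal constant $\kappa$, which comes from the hexagonal packing of discs.
\end{abstract}

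\maketitle
\tableofcontents

\section{Introduction}

\subsection{The constrained problem}\

A planar Bose-Einstein condensate in a trap $W$, with attractive interaction of strength $a>0$, is modelled by the equation $i\Phi_t=-\Delta\Phi+W\Phi-a|\Phi|^2\Phi$ with $\int|\Phi|^2=1$. Positive standing waves $\Phi=u(x)e^{-i\lambda t}$ correspond to pairs $(\lambda,u)$ such that
\begin{equation}\label{GP}
-\Delta u+W(x)u-au^3=\lambda u,\qquad u>0\quad\text{in }\R^2,\qquad \int_{\R^2}u^2=1,
\end{equation}
where $u\in\mathcal H=\{u\in H^1(\R^2):\int Wu^2<\infty\}$. The basic question is to describe the set
\[
\mathcal A=\big\{a>0:\ \eqref{GP}\text{ has a solution }(\lambda,u)\big\}
\]
and the corresponding solutions.

Let $Q$ be the Townes soliton, that is, the positive radial decaying solution of
\begin{equation}\label{limit}
\Delta w-w+w^3=0\quad\text{in }\R^2,
\end{equation}
and let $a_*=\int Q^2$. Energy minimizers exist exactly when $a<a_*$, see Y. Guo and R. Seiringer \cite{GS}. P. Luo, S. Peng, J. Wei and S. Yan \cite{LPWY} proved that if solutions concentrate at finitely many points while $a$ tends to a finite limit, then this limit is a multiple of $a_*$. They also constructed such excited states; see \cite{PPVV} for related results.

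The range $a\to+\infty$ has been studied through concentration on curves. Q. Guo, S. Tian and Y. Zhou \cite{GTZ} found radial solutions concentrating on large circles for certain radial potentials. L. Duan, S. Wei and J. Yang \cite{DWY} removed the symmetry. Assuming that $\lambda\to-\infty$ and that $u$ is close to a one dimensional soliton across a closed curve, they derived an equation for that curve. Conversely, from a suitable family of non-degenerate curves they built solutions for large $a$ outside a sequence of gaps.

These works leave open what an \emph{arbitrary} solution with large $a$ looks like, and which large $a$ belong to $\mathcal A$. We address both questions for traps that grow regularly at infinity.

\subsection{The singularly perturbed form}\

Write $\omega=-\lambda$. When $\omega>0$, put
\[
\e=\omega^{-1/2},\qquad v(y)=\e\sqrt a\,u(\e y),\qquad P(y)=\e^2W(\e y).
\]
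Then \eqref{GP} becomes
\begin{equation}\label{eqv}
-\Delta v+(1+P)v=v^3,\qquad v>0,\qquad \int_{\R^2}v^2=a .
\end{equation}
This is a relative of the equation $-\e^2\Delta u+Vu=u^p$. For the latter, concentration on submanifolds was conjectured by A. Ambrosetti, A. Malchiodi and W.-M. Ni \cite{AMN} and established in \cite{DKW,MSY}.

Local limits of $v$ solve \eqref{limit}. Under a bound on the mass or on the Morse index, the only nonzero limits are translates of $Q$, and the blow-up analysis in \cite{EP,LPWY,PV} relies on this. When $a\to+\infty$ no such bound is available, and \eqref{limit} has many other positive solutions: the constant $1$, the line soliton, the periodic solutions of E. N. Dancer \cite{Dancer}, and solutions without symmetry \cite{AMPW}. Those which decay uniformly in one direction were recently classified by J. Wei and W. Yang \cite{WY}, but no such decay is known in advance here. Moreover, to locate $a$ up to $o(1)$ one has to control a sum of errors over an unbounded number of peaks.

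\section{Main results}

\subsection{Necessary conditions for positive solutions}\

Our only standing assumption is the following.

\smallskip\noindent{\bf(A).} {\it $W\in C^1(\R^2)$, $W\ge1$, and there are $R_0,c_0,C_0>0$ such that}
\[
x\cdot\nabla W(x)\ge c_0W(x),\qquad |x|\,|\nabla W(x)|\le C_0W(x)\qquad\text{for }|x|\ge R_0 .
\]

The condition $W\ge1$ is a normalization, since adding a constant to $W$ only shifts $\lambda$. Assumption {\bf(A)} covers polynomials whose leading form is positive away from the origin, harmonic traps with an optical lattice or with Gaussian barriers, and any $C^1$ modification of these on a bounded set. With $t_\pm=\max\{\pm t,0\}$, we set
\[
\kappa^*=\frac{a_*}{\sqrt3}\int_{\R^2}(x\cdot\nabla W)_-\dd x .
\]

\begin{theorem}\label{thm1}
Assume {\bf(A)}. There are constants $C,R,\omega_0$, depending only on $W$, such that every solution of \eqref{GP} satisfies $a\le C(1+\omega_+)$. If $\omega\ge\omega_0$, then $u$ has finitely many local maximum points $x_1,\dots,x_n$, all in $B_R$. The following statements hold as $\omega\to+\infty$, uniformly over all $a$ and all solutions.

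\smallskip\noindent{\bf(1).} $\min_{i\ne j}|x_i-x_j|/\e\to+\infty$ and $\big\|v-\sum_{i=1}^nQ(\cdot-x_i/\e)\big\|_{L^\infty(\R^2)}\to0$.

\smallskip\noindent{\bf(2).} $n\le C\omega/\log^2\omega$.

\smallskip\noindent{\bf(3).} We have
\begin{gather}
a-na_*=-\frac{a_*}{2\omega}\sum_{i=1}^nx_i\cdot\nabla W(x_i)+o\Big(\frac n\omega\Big),\label{mass}\\
-o(1)\le(a-na_*)\log^2\omega\le\kappa^*+o(1).\label{window}
\end{gather}

In particular,
\[
\dist(a,\,a_*\mathbb N)\le\frac{C}{\log^2a}\qquad\text{for all }a\in\mathcal A\text{ with }a\ge2,
\]
so that $\mathcal A$ has density zero in $(0,+\infty)$.
\end{theorem}

Thus $a\to+\infty$ forces $\lambda\to-\infty$, and no layer with a one dimensional or periodic profile can form. The peaks may still accumulate on a curve or fill a region. The next theorem gives a necessary condition on the limit, whatever its dimension.

\begin{theorem}\label{thm2}
Assume {\bf(A)} and take any sequence of solutions of \eqref{GP} with $\omega\to+\infty$. Along a subsequence, $\{x_1,\dots,x_n\}$ converges in Hausdorff distance to a compact set $\mathcal K$, and $u^2\dd x$ converges weakly to a probability measure $\mu$ on $\mathcal K$. There is a finite measure $T$ on $\mathcal K$, with values in the nonnegative symmetric matrices, such that
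\begin{equation}\label{balance}
\dv T=\mu\,\nabla W\qquad\text{in }\mathcal D'(\R^2).
\end{equation}
If $\mathcal K$ is contained in a smooth simple closed curve $\gamma$, parameterized by arclength, then $T=\gamma'\otimes\gamma'\,\tau$ for a measure $\tau\ge0$, and $(\tau\gamma')'=\mu\nabla W$.
\end{theorem}

The last relation is the equation of a chain with mass distribution $\mu$ and tension $\tau$ hanging in the potential $W$.

\subsection{Existence of solutions with many peaks}\

The windows allowed by Theorem \ref{thm1} have the right size as soon as the trap has a hill.

\smallskip\noindent{\bf(B).} {\it There are a nonempty bounded open set $D$ and a number $h$ such that $W>h$ in $D$ and $W=h$ on $\partial D$.}

\smallskip
This holds whenever $W$ has a strict local maximum. We set
\[
\kappa_D=\frac{2a_*}{\sqrt3}\int_D(W-h)\dd x .
\]

\begin{theorem}\label{thm3}
Assume {\bf(A)} and {\bf(B)}, and let $0<\kappa_0<\kappa_D$. For every sufficiently large integer $n$ and every
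\[
a\in\Big(na_*,\ na_*+\frac{\kappa_0}{\log^2n}\Big],
\]
problem \eqref{GP} has a solution with exactly $n$ local maximum points.
\end{theorem}

For ring-shaped traps, symmetric or not, the two constants agree.

\begin{corollary}\label{cor}
Assume {\bf(A)} and {\bf(B)}, and suppose that $x\cdot\nabla W\le0$ in $D$ and $x\cdot\nabla W\ge0$ outside $D$. Let $\eta>0$, let $a$ be large, and let $n$ be an integer closest to $a/a_*$. Then
\begin{align*}
0<(a-na_*)\log^2n\le\kappa_D-\eta\quad&\Longrightarrow\quad a\in\mathcal A,\\
a\in\mathcal A\quad&\Longrightarrow\quad-\eta\le(a-na_*)\log^2n\le\kappa_D+\eta .
\end{align*}
Consequently the outer measure of $\mathcal A\cap(0,t)$ is asymptotic to
\[
\frac2{\sqrt3}\Big(\int_D(W-h)\dd x\Big)\frac t{\log^2t}\qquad\text{as }t\to+\infty .
\]
\end{corollary}

\begin{proof}
The function $(W-h)\mathbf 1_D$ is Lipschitz, so $-\int_Dx\cdot\nabla W=2\int_D(W-h)$ and $\kappa^*=\kappa_D$. Apply Theorems \ref{thm1} and \ref{thm3}, noting that $\omega\ge n$ by Theorem \ref{thm1}(2).
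\end{proof}

For instance, $W=1+(|x|^2-1)^2$ gives $\kappa_D=2\pi a_*/(3\sqrt3)$.

\subsection{Outline of the proofs and further comments}\

\noindent$\clubsuit$ In Section \ref{S3}, moving planes with an exponentially small error confine every solution to a fixed ball. This gives $a\e^2\le C$.

\smallskip\noindent$\clubsuit$ Section \ref{S4} is the main step. We bound the total local asymmetry of $v$ by $C(a\e^2+\e)$. This quantity is bounded, so $v$ looks like $0$ or like a single soliton on most of the plane. That improves the mass bound to $a\e^2\to0$. The total asymmetry then tends to zero, and $v$ looks like $0$ or a single soliton \emph{everywhere}. The inequality we use is an explicit infinitesimal form of continuous Steiner symmetrization. The idea of deriving local symmetry from that symmetrization is due to F. Brock \cite{Brock}.

\smallskip\noindent$\clubsuit$ Sections \ref{S5} and \ref{S6} combine a linear estimate, uniform in $n$, with the Pohozaev identity. Most peaks turn out to be at least $(1-o(1))\e\log\omega$ apart, and Theorems \ref{thm1} and \ref{thm2} follow. Uniform linear estimates of this type appear in \cite{AW,LNW}.

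\smallskip\noindent$\clubsuit$ Section \ref{S7} proves Theorem \ref{thm3}. Maximizing a reduced energy over the positions of the peaks is the method of X. Kang and J. Wei \cite{KW} and, for many peaks, of F.-H. Lin, W.-M. Ni and J. Wei \cite{LNW}. We maximize over the frequency as well, and this produces the prescribed mass.

\begin{remark}
There is no conflict with \cite{DWY}. The curves in the existence theorem of that paper satisfy $k(1+\e^2W)+\frac32\e^2\partial_\nu W=0$, where $k$ is the curvature and $\nu$ is the outer normal. At the point of the curve farthest from the origin we have $k\ge1/|x|$, hence $x\cdot\nabla W\le-\frac23\e^{-2}$. So that theorem concerns potentials with $\inf x\cdot\nabla W=-\infty$, which {\bf(A)} excludes.
\end{remark}

\begin{remark}
For a general trap with a hill, $\kappa_D$ may be smaller than $\kappa^*$. We then obtain the order of the windows but not their exact width. We do not prove a converse to Theorem \ref{thm2}.
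\end{remark}

\section{Preliminaries and a priori bounds}\label{S3}

\subsection{The soliton $Q$ and conventions}\

Positive constants $C,c$ never depend on $a$, $\omega$, $n$ or the solution, and $f\asymp g$ means $cg\le f\le Cg$. We also write $Q(r)$ for the radial profile. We use the following classical facts \cite{GNN,Kwong,NT}. The function $Q$ is the only positive radial solution of \eqref{limit} that tends to zero. Its only critical point is a non-degenerate maximum, and
\[
Q(r)\asymp(1+r)^{-1/2}e^{-r},\qquad \lim_{r\to\infty}\frac{Q'(r)}{Q(r)}=-1,\qquad\int Q^4=2a_* .
\]
The kernel of $-\Delta+1-3Q^2$ in $H^1(\R^2)$ is spanned by $\partial_1Q$ and $\partial_2Q$.

We also use Thue's theorem that the hexagonal packing of discs is the densest \cite{FT}. Applied on small squares, it gives the following statement. If $f\ge0$ is continuous with compact support and the points $x_i$ are at mutual distance at least $\ell$, then
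\begin{equation}\label{thue}
\ell^2\sum_if(x_i)\le\frac2{\sqrt3}\int f+o(1)\qquad\text{as }\ell\to0 .
\end{equation}

\begin{lemma}
Let $\xi=d\be$ with $|\be|=1$ and $d\ge1$, and let $\tilde Q=Q(\cdot-\xi)$. Then
\begin{equation}\label{pair}
\Psi(\xi):=\int Q^3\tilde Q\asymp Q(d),\qquad\int Q\tilde Q\asymp d\,Q(d),
\end{equation}
and, as $d\to\infty$,
\begin{equation}\label{pairstress}
\int\Big|(\nabla Q\cdot\nabla\tilde Q+Q\tilde Q)I-2\nabla Q\otimes\nabla\tilde Q-2Q\tilde Q\,\be\otimes\be\Big|=o(1)\int Q\tilde Q .
\end{equation}
\end{lemma}

\begin{proof}
The first estimate holds because $\tilde Q(y)\le C(1+|y|)^{1/2}e^{|y|}Q(d)$, while $\tilde Q\ge cQ(d)$ on $B_1$. For the others we use elliptic coordinates:
\[
|y|=\tfrac d2(\cosh\alpha+\cos\beta),\quad|y-\xi|=\tfrac d2(\cosh\alpha-\cos\beta),\quad \dd y=|y|\,|y-\xi|\dd\alpha\dd\beta .
\]
The density of $Q\tilde Q\dd y$ is at most $Cd\cosh\alpha\,e^{-d\cosh\alpha}$, and it is at least $cd\,e^{-d\cosh\alpha}$ where $|\cos\beta|\le\frac12$. This proves \eqref{pair}. It also shows that all but a fraction $o(1)$ of $\int Q\tilde Q$ comes from $\{\alpha\le d^{-1/4},\ |\sin\beta|\ge d^{-1/8}\}$. On that set $\nabla Q/Q\to-\be$ and $\nabla\tilde Q/\tilde Q\to\be$ uniformly. Since $|\nabla Q|\le CQ$ everywhere, \eqref{pairstress} follows.
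\end{proof}

\subsection{Confinement of the solutions}\

\begin{proposition}\label{conf}
There are $C,M,R$ such that every solution of \eqref{GP} satisfies $a\le C(1+\omega_+)$ and, if $\omega\ge1$,
\begin{equation}\label{decay}
v(y)\le M\min\big\{1,\ e^{-(|y|-R/\e)/2}\big\},\qquad|\nabla v|\le C(1+P)^{1/2}v .
\end{equation}
\end{proposition}

\begin{proof}
Let $U=\sqrt a\,u$ and $V=\omega+W$, so that $\Delta U=VU-U^3$. By elliptic estimates, $U$ is a classical solution and tends to zero at infinity. Testing with the first eigenfunction of $-\Delta+W$ shows that $\omega$ is bounded below. Put $\mathsf m=(|\omega|+W)^{1/2}\ge1$. By {\bf(A)}, $W\to\infty$ at infinity and $|\nabla\mathsf m|\le C\mathsf m/(1+|x|)$. After enlarging $R_0$, we have $V\ge\mathsf m^2/2$ for $|x|\ge R_0$.

\step1 We claim that $U\le C\mathsf m$ and $|\nabla U|\le C\mathsf mU$. For any $x_0$, the function $\hat U(y)=U(x_0+y/\mathsf m(x_0))/\mathsf m(x_0)$ solves $-\Delta\hat U=\hat U^3-b\hat U$ in $B_2$, with $|b|\le C$. If $\max(2-|y|)\hat U(y)$ were unbounded, rescaling at a maximum point as in \cite{GSp} would give a positive solution of $-\Delta w=w^3$ in $\R^2$. This is impossible, since positive superharmonic functions in the plane are constant. The gradient bound follows from the Harnack inequality and interior estimates.

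\step2 Let $\rho\ge R_0$ be the least number such that $U^2\le V/4$ for $|x|\ge\rho$, and let $m=\min_{|x|=\rho}\mathsf m$. Then $\mathsf m\le Cm$ on $\{|x|=\rho\}$ and $\Delta U\ge\frac38m^2U$ outside $B_\rho$. By comparison,
\begin{equation}\label{decayU}
U(x)\le Cm\,e^{-m(|x|-\rho)/2}\qquad\text{for }|x|\ge\rho .
\end{equation}
If $\rho\le R$, then $|\omega|\le m^2\le C(1+\omega_+)$, and the proposition follows from Step 1 and \eqref{decayU}. So suppose that $\rho\to\infty$ along a sequence of solutions.

\step3 Take $x_0$ with $|x_0|=\rho$ and $U^2(x_0)=V(x_0)/4$, and let $\nu=x_0/\rho$. By {\bf(A)} we can fix $\theta\in(0,\frac14)$ such that, with $\theta_1=\theta^2/32$,
\[
V\asymp m^2,\qquad U\le Cm,\qquad\be\cdot\nabla W\ge c/\rho\qquad\text{in }B_{\theta\rho}(x_0)
\]
for all unit vectors $\be$ with $|\be-\nu|\le\theta_1$. Fix such a vector, put $s=(x-x_0)\cdot\be$, and let
\[
\Sigma_t=\{|x-x_0|\le\theta\rho/2,\ s\ge t\},\qquad-\theta_1\rho\le t\le\theta\rho/2 .
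\]
A superscript $t$ denotes composition with the reflection across $\{s=t\}$, which maps $\Sigma_t$ into $B_{\theta\rho}(x_0)$. On the circular part of $\partial\Sigma_t$ we have $(x-x_0)\cdot\nu\ge-2\theta_1\rho$, so $|x|^2\ge(1+\theta^2/8)\rho^2$. There \eqref{decayU} gives $U\le\eta:=Cme^{-cm\rho}$. We claim that, for a suitable constant $N$ and large $\rho$,
\begin{equation}\label{planes}
z_t:=U-U^t-\eta H<0\quad\text{in }\Sigma_t,\qquad\text{where }H=3-e^{-Nm(s-t)} .
\end{equation}
This holds on $\partial\Sigma_t$, and in particular for $t=\theta\rho/2$. If it fails, consider the largest $t$ for which it does. Then $z_t$ has an interior maximum equal to zero, and at that point
\[
0\ge\Delta z_t\ge(V-V^t)U+(V^t-3U^2)\eta H+\eta N^2m^2e^{-Nm(s-t)} .
\]
The first and last terms are positive. So the middle term is negative, which forces $U\ge cm$. It is also at least $-C_1\eta m^2$. Choose $N^2>3C_1$. Then necessarily $s-t>1/(Nm)$, and the first term is at least $c/(N\rho)$. This contradicts $\rho\eta m^2\to0$, and \eqref{planes} is proved.

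\step4 Let $V_0=V(x_0)$. Along a subsequence, $\nu$ converges and $V_0^{-1/2}U(x_0+V_0^{-1/2}y)$ converges to a bounded solution $w\ge0$ of \eqref{limit} with $w(0)=\frac12$. By \eqref{planes}, $w$ is nonincreasing in every direction of an open cone around $\nu$. Hence $w(\cdot-r\nu)\to\sup w$ locally uniformly as $r\to\infty$. The constant $\sup w$ then solves \eqref{limit}, so it equals $1$. Thus $w$ is bounded and subharmonic in the plane, and therefore $w\equiv1$. This contradicts $w(0)=\frac12$.
\end{proof}

By {\bf(A)}, $W$ and $\nabla W$ grow at most polynomially. So by \eqref{decay} the region $|y|\ge2R/\e$ contributes only $O(e^{-c/\e})$ to the integrals involving $v$ below.

\section{An inequality for chords and the local profile}\label{S4}

\subsection{The inequality}\

A \emph{chord} of a $C^1$ function $v$ is a segment $[A,B]$ such that $v(A)=v(B)$ and $v>v(A)$ between $A$ and $B$. A chord with unit direction $\be$ is \emph{transversal} if $\partial_\be v\ne0$ at both ends. It is \emph{balanced} if $\nabla v(B)=\mathsf R\nabla v(A)$, where $\mathsf Rp=p-2(p\cdot\be)\be$. Transversal chords persist, and vary continuously, under small changes of $A$, of $\be$, and of $v$ in $C^1$.

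Let $v>0$ tend to zero at infinity. Each point $y$ with $\partial_\be v(y)\ne0$ is an end of exactly one chord parallel to $\be$. We call the other end $y^*$ and set
\[
\fc(y)=\tfrac12\,\be\cdot(y+y^*),\qquad\fd_\be(y)=|\nabla v(y^*)-\mathsf R\nabla v(y)|^2 .
\]
Where $\partial_\be v=0$ we set $\fc=\fd_\be=0$.

\begin{lemma}\label{chord}
Let $v\in C^2(\R^2)$ be positive and tend to zero at infinity. Let $\zeta\ge0$ be a $C^1$ function which vanishes on $(-\infty,s_0]$ for some $s_0>0$. Then
\begin{equation}\label{chordineq}
\frac14\int\zeta(v)\,\fd_\be\dd y\le\int\fc\,\partial_\be v\,\Big(\zeta(v)\Delta v+\frac12\zeta'(v)|\nabla v|^2\Big)\dd y .
\end{equation}
\end{lemma}

\begin{proof}
Take $\be=(1,0)$ and write $y=(y_1,z)$. Subscripts $1,2$ on $v$ denote partial derivatives.

\step1 Choose a square $\mathcal S$ whose interior contains $\{v\ge s_0/2\}$, and approximate $v$ in $C^2(\mathcal S)$ by polynomials. By Sard's theorem on each horizontal line, the chord of almost every $y$ with $v_1(y)\neq0$ is transversal. At such points with $v(y)>s_0$, the functions $\fc$ and $\fd_\be$ of the polynomials converge to those of $v$. By Fatou's lemma on the left and dominated convergence on the right, it suffices to treat a polynomial $v$ with $v<s_0$ on $\partial\mathcal S$. From now on all chords are horizontal, lie in $\mathcal S$, and have level $s>s_0$.

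\step2 If $s$ is a regular value of $v(\cdot,z)$, there are finitely many chords $[A,B]$ at level $s$ and height $z$, with $A$ to the left of $B$. They depend smoothly on $(s,z)$. We write $\sum$ for the sum over these chords and $[g]=g(B)-g(A)$. The change of variables $s=v(y)$ gives
\begin{equation}\label{coarea}
\int_{\{v>s_0\}}g\,|v_1|\dd y=\iint\sum\big(g(A)+g(B)\big)\dd s\dd z .
\end{equation}
An end $y_1=X(s,z)$ satisfies $X_s=1/v_1$ and $X_z=-v_2/v_1$. Along it we therefore have
\[
\partial_s\big(\tfrac12|\nabla v|^2\big)+\partial_z(v_2)=\Delta v .
\]
Write $\nabla v(A)=(\alpha,p)$ and $\nabla v(B)=(-\beta,q)$, with $\alpha,\beta>0$. Then
\begin{equation}\label{mid}
2\fc_s=\frac1\alpha-\frac1\beta,\qquad2\fc_z=\frac q\beta-\frac p\alpha,
\end{equation}
and consequently
\[
\fc_s\big[\tfrac12|\nabla v|^2\big]+\fc_z[v_2]=\frac14\Big(\frac1\alpha+\frac1\beta\Big)\big((\alpha-\beta)^2+(p-q)^2\big).
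\]
Consider the following bounded vector field in the $(s,z)$ plane:
\[
\mathbf F=(F_1,F_2)=\zeta(s)\sum\fc\,\Big(\big[\tfrac12|\nabla v|^2\big],\ [v_2]\Big).
\]
At regular values,
\[
\dv\mathbf F=\sum\fc\,\Big[\zeta\Delta v+\tfrac12\zeta'|\nabla v|^2\Big]+\frac\zeta4\sum\Big(\frac1\alpha+\frac1\beta\Big)\fd_\be .
\]
By \eqref{coarea} this function is integrable, and its integral is the left side of \eqref{chordineq} minus the right side. It remains to show that $\iint\dv\mathbf F\le0$.

\step3 The set $\{y\in\mathcal S:v_1=0,\ v>s_0\}$ is semialgebraic and meets each horizontal line in a finite set. So we can remove finitely many values of $z$ in such a way that, over each remaining interval, this set is a finite union of $C^1$ graphs, and any two of the critical values either coincide identically or never meet.

Let $s=\sigma(z)$ be one of these critical values. At each critical point of $v(\cdot,z)$ with this value we have $\nabla v=(0,\sigma')$. Put
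\[
\psi=\tfrac12|\nabla v-(0,\sigma')|^2\ge0 ,
\]
which vanishes at those points. The upward flux of $\mathbf F$ through the curve $s=\sigma(z)+\delta$ has density $F_1-\sigma'F_2=\zeta\sum\fc\,[\psi]$.

Fix $z$. As $\delta\uparrow0$, the chords converge to the components of $\{v(\cdot,z)\ge\sigma\}$. As $\delta\downarrow0$, they converge to the closures of the components of $\{v(\cdot,z)>\sigma\}$. Components reduced to a point contribute nothing. Any other component $[t_0,t_r]$ of the first set is cut into components of the second by points $t_0<t_1<\dots<t_r$. The interior ones are critical points, so $\psi$ vanishes there. Hence its contribution to the flux from above, minus its contribution to the flux from below, is
\[
\zeta(\sigma)\Big(\frac{t_{r-1}-t_0}2\,\psi(t_r,z)+\frac{t_r-t_1}2\,\psi(t_0,z)\Big)\ge0 .
\]
Apply the divergence theorem between consecutive critical curves and let $\delta\to0$. For $z_1<z_2$ in one of our intervals, we obtain
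\[
\int_{z_1}^{z_2}\!\!\int\dv\mathbf F\dd s\dd z\le\int F_2(s,z_2)\dd s-\int F_2(s,z_1)\dd s .
\]
For each $z$ all but finitely many levels are regular, so $\int F_2\dd s$ is continuous in $z$ by dominated convergence. It vanishes at the top and at the bottom of $\mathcal S$. Summing over the intervals gives $\iint\dv\mathbf F\le0$.
\end{proof}

\begin{proposition}\label{defect}
Every solution of \eqref{eqv} with $\omega\ge1$ satisfies
\[
\int_{\R^2}\fd_\be\dd y\le C(a\e^2+\e)\qquad\text{for all unit vectors }\be .
\]
\end{proposition}

\begin{proof}
By \eqref{decay}, $\{v\ge s\}$ lies in the ball of radius $r(s)=R/\e+2\log(M/s)$. So $|\fc|\le r(s)$ at level $s$. In Lemma \ref{chord} take $0\le\zeta\le1$, with $\zeta=1$ on $[2s_0,\infty)$ and $|\zeta'|\le2/s_0$. By the gradient bound in \eqref{decay}, the term with $\zeta'$ is at most $s_0^2$ times a power of $r(s_0)$, up to a constant. It tends to zero as $s_0\to0$.

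On a chord at level $s$ the equation gives $[\Delta v]=s[P]$. By \eqref{coarea},
\begin{align*}
\int\fc\,\partial_\be v\,\zeta(v)\Delta v&=-\iint\zeta(s)\,s\sum\fc\,[P]\dd s\dd z\\
&\le\int|\nabla P|\int_0^{v}s\,r(s)\dd s\dd y\le C\int|\nabla P|\big(\e^{-1}v^2+v\big)\dd y .
\end{align*}
Since $|\nabla P|\le C\e^3$ in $B_{2R/\e}$, this is at most $C(a\e^2+\e)$. Now let $s_0\to0$.
\end{proof}

\subsection{The local limits}\

Let $\mathcal Q$ be the set consisting of $0$ and the translates of $Q$.

\begin{lemma}\label{rigid}
Let $w\ge0$ be a bounded solution of \eqref{limit} all of whose transversal chords are balanced. Then $w\in\mathcal Q$ or $w\equiv1$.
\end{lemma}

\begin{proof}
Solutions of \eqref{limit} are real analytic. We distinguish two cases.

\smallskip\noindent$\clubsuit$ Suppose that $w$ has no transversal chord. By Sard's theorem, $w$ is quasiconvex: its maximum on any segment is attained at an end. A limit of translates of $w$ along a maximizing sequence is a quasiconvex solution $\tilde w$ with $\tilde w(0)=\sup w$. On each line through $0$ it equals $\sup w$ on a half-line, so it is constant by analyticity. Hence $\sup w\in\{0,1\}$. Then $w$ is bounded and subharmonic, and so it is constant.

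\smallskip\noindent$\clubsuit$ Suppose that $w$ has a transversal chord. The nearby parallel chords are balanced, so by \eqref{mid} they have the same perpendicular bisector. By analyticity, $w$ is symmetric about this line. Turning the chord slightly, we obtain axes of symmetry in uncountably many directions.

The isometries preserving $w$ form a closed subgroup of the Euclidean group, hence a Lie group with countably many components. Its identity component therefore cannot consist only of translations. So $w$ is radial about some point $\xi$. A function which is radial about two points is constant, so every axis of symmetry passes through $\xi$.

It follows that no transversal chord lies on an open ray from $\xi$. The radial profile is thus quasiconvex, and hence monotone for large $r$. Its limit is $0$ or $1$. In the second case $w-1$ solves $\Delta(w-1)+w(w+1)(w-1)=0$ and oscillates by Sturm's theorem, which is a contradiction. So $w\to0$, and $w=Q(\cdot-\xi)$.
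\end{proof}

\begin{proposition}\label{local}
Let $v_k$ be solutions of \eqref{eqv} with $\e_k\to0$, and let $y_k\in\R^2$. Along a subsequence, $v_k(y_k+\cdot)$ converges locally uniformly to an element of $\mathcal Q$. If $\e_ky_k$ is bounded, the convergence is in $C^2_{\rm loc}$.
\end{proposition}

\begin{proof}
If $\e_k|y_k|\to\infty$, the limit is $0$ by \eqref{decay}. If $\e_ky_k$ is bounded, elliptic estimates give subsequential convergence in $C^2_{\rm loc}$ to a bounded solution $w\ge0$ of \eqref{limit}. Put
\[
\mathfrak D_k(E)=\int_{S^1}\int_E\fd_\be\dd y\dd\be ,
\]
computed for $v_k$. By Propositions \ref{conf} and \ref{defect}, $\mathfrak D_k(\R^2)\le C$.

\step1 If $\mathfrak D_k(B_L(y_k))\to0$ for every $L$, then $w\in\mathcal Q\cup\{1\}$. Indeed, an unbalanced transversal chord of $w$ would persist for $v_k$ on a fixed open set of ends and directions. This would bound $\mathfrak D_k(B_L(y_k))$ from below for some $L$. So Lemma \ref{rigid} applies.

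\step2 We show that $a_k\e_k^2\to0$. Fix $L\ge5$ with $Q(L)<\frac12$. Call a point $y$ \emph{good} if $|v_k-q|<1/L$ on $\overline{B_L(y)}$ for some $q\in\mathcal Q$. Call it \emph{flat} if $|v_k-1|<1/L$ on that disc, and \emph{bad} if it is neither good nor flat. The good and the flat points form disjoint open sets. For large $k$, all points with $|y|\ge2R/\e_k$ are good.

By Step 1 and a diagonal argument, there are $L',\delta'>0$ such that, for large $k$, every bad point $y$ satisfies $\mathfrak D_k(B_{L'}(y))\ge\delta'$. Hence the bad points are covered by at most $C/\delta'$ discs of radius $2L'$. A horizontal line which misses these discs consists of good points, by connectedness. So the points which are not good have area at most $C_L/\e_k$.

At a good point the mean of $v_k^2$ over $B_L(y)$ is at most $C/L^2$. Integrating this mean in $y$, we get
\[
a_k\le\frac C{L^2\e_k^2}+\frac{C_L}{\e_k}.
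\]
Since $L$ is arbitrary, $a_k\e_k^2\to0$.

\step3 Proposition \ref{defect} now gives $\mathfrak D_k(\R^2)\to0$. So for fixed $L$ and large $k$ there is no bad point. By connectedness there is no flat point either. Thus $w\not\equiv1$, and Step 1 shows that $w\in\mathcal Q$.
\end{proof}

\section{The approximate solutions and the linear problem}\label{S5}

\subsection{Sums of solitons}\

In this section $R$ is any fixed number, $x_1,\dots,x_n\in B_R$, and the points $\xi_i=x_i/\e$ are at mutual distance at least $d$. We assume that $\e$ is small and $d$ is large. The symbol $o(1)$ refers to $\e\to0$ and $d\to\infty$, uniformly in $n$. Set
\begin{gather*}
Q_i=Q(\cdot-\xi_i),\qquad\bQ=\sum_iQ_i,\qquad\Pi=\sum_{i\ne j}Q_iQ_j,\\
q_i=\sum_{j\ne i}Q(\xi_i-\xi_j),\qquad\sigma_i=\e^2+q_i,\qquad\varpi(y)=\sum_i\sigma_ie^{-|y-\xi_i|/2}.
\end{gather*}
Sums over $i\ne j$ run over ordered pairs. Counting centers in annuli and using \eqref{pair}, we get
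\begin{equation}\label{qPi}
q_i\le CQ(d),\qquad c\,d\sum_iq_i\le\int\Pi\le Cn\,d\,Q(d).
\end{equation}
Moreover $\varpi(y)\le e^{|y-y'|/2}\varpi(y')$, and
\[
\sup\varpi=o(1),\qquad\int\varpi\le C\sum\sigma_i,\qquad\int\varpi^2\le C\sum\sigma_i^2 .
\]

Let $\xi_i$ be a center nearest to $y$, and let $r=|y-\xi_i|$. The same counting gives $\bQ(y)\le C(1+r)Q(r)$, and $\bQ(y)\le CQ(r)$ if $r\le d$. For $j\ne i$, the distance $|y-\xi_j|$ is at least $\frac12|\xi_i-\xi_j|$ and at least $|\xi_i-\xi_j|-r$. Hence $\sum_{j\ne i}Q_j(y)\le Ce^rq_i$. Since $0\le\bQ^k-\sum_jQ_j^k\le k\bQ^{k-1}\sum_{j\ne i}Q_j$ and $\Pi\le\bQ^2$, we conclude that
\begin{gather}
\Pi\le Cq_i\ \text{ in }B_{d/2}(\xi_i),\qquad\Pi\le CQ(d)\ \text{ in }\R^2,\label{Pisup}\\
0\le\bQ^k-\sum_jQ_j^k\le C\sum_iq_ie^{-|y-\xi_i|/2}\qquad\text{for }k=3,4.\label{powers}
\end{gather}
We use the norm $\|g\|_*=\sup|g|/\varpi$. By \eqref{powers} and the polynomial growth of $W$, the error of the approximation satisfies
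\begin{equation}\label{error}
E:=-\Delta\bQ+(1+P)\bQ-\bQ^3=P\bQ-\Big(\bQ^3-\sum Q_j^3\Big),\qquad\|E\|_*\le C .
\end{equation}

\subsection{The linear estimate}\

Let $\mathcal L=-\Delta+1+P-3\bQ^2$. Fix a radial cut-off function $0\le\chi\le1$, equal to $1$ on $B_1$ and to $0$ outside $B_2$, and put $Z_i=(\chi\nabla Q)(\cdot-\xi_i)$.

\begin{lemma}\label{linear}
Suppose that $\mathcal L\phi=g+\sum_ic_i\cdot Z_i$, with $c_i\in\R^2$ and $\|\phi\|_*<\infty$. Then
\[
\|\phi\|_*\le C\Big(\|g\|_*+\max_i\frac{b_i}{\varpi(\xi_i)}\Big),\qquad\text{where }b_i=\min\Big\{|\nabla\phi(\xi_i)|,\ \Big|\int\phi Z_i\Big|\Big\}.
\]
\end{lemma}

\begin{proof}
Test the equation with $\nabla Q_i$. We have $\mathcal L\nabla Q_i=\big(P-3(\bQ^2-Q_i^2)\big)\nabla Q_i$, so
\[
\int|\mathcal L\nabla Q_i|\,e^{|y-\xi_i|/2}=o(1),\qquad\sum_{j\ne i}e^{|\xi_i-\xi_j|/2}\int|Z_j||\nabla Q_i|=o(1).
\]
Also, $\int Z_i\otimes\nabla Q_i$ is a fixed positive multiple of the identity. Hence
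\[
\max_i|c_i|/\varpi(\xi_i)\le C\|g\|_*+o(1)\|\phi\|_* .
\]
Let $G$ be the fundamental solution of $-\Delta+1$. Kato's inequality and $P\ge0$ give
\begin{equation}\label{kato}
|\phi|\le G*\Big(3\bQ^2|\phi|+|g|+\sum|c_i||Z_i|\Big).
\end{equation}
Since $\int Ge^{|y|/2}<\infty$, it follows that $\|\phi\|_*\le C\|\bQ^2\phi\|_*+C\|g\|_*$.

Suppose the lemma fails along a sequence with $\e\to0$ and $d\to\infty$. Normalize $\|\phi\|_*=1$, so that $\|g\|_*$ and $\max b_i/\varpi(\xi_i)$ tend to zero. Then $\bQ^2|\phi|\ge c\varpi$ at some point, which must lie within bounded distance of a center $\xi_i$. Along a subsequence, $\phi(\xi_i+\cdot)/\varpi(\xi_i)$ converges in $C^1_{\rm loc}$ to a function $\phi_\infty\not\equiv0$ with
\[
-\Delta\phi_\infty+\phi_\infty=3Q^2\phi_\infty,\qquad|\phi_\infty|\le e^{|y|/2}.
\]
Then $\phi_\infty=G*(3Q^2\phi_\infty)$ decays, so $\phi_\infty=p\cdot\nabla Q$ for some $p\in\R^2$. Either $\nabla\phi_\infty(0)=0$ or $\int\phi_\infty\chi\nabla Q=0$. In both cases $p=0$, a contradiction.
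\end{proof}

\subsection{Expansion of the energy}\

Let
\[
J(v)=\int\Big(\frac12|\nabla v|^2+\frac12(1+P)v^2-\frac14v^4\Big),\qquad W_\e(x)=\frac1{a_*}\int W(x+\e y)Q^2(y)\dd y .
\]
Note that $W_\e\to W$ locally uniformly.

\begin{lemma}\label{energy}
If $v=\bQ+\phi\in\mathcal H$, $\|\phi\|_*\le C$ and $J'(v)\phi=0$, then
\[
J(v)=\frac{a_*}2\sum_i\big(1+\e^2W_\e(x_i)\big)-\frac12\sum_{i\ne j}\Psi(\xi_i-\xi_j)+O\Big(\big(\e^2+Q(d)\big)\Big(n\e^2+\int\Pi\Big)\Big).
\]
\end{lemma}

\begin{proof}
The trapezoid rule, applied to the derivative of $t\mapsto J(\bQ+t\phi)$, gives
\[
J(v)-J(\bQ)=\frac12\int E\phi+O\Big(\int|\phi|^3\Big)=O\Big(\sum\sigma_i^2\Big).
\]
By \eqref{qPi} this has the required size. Using the equation for $Q$,
\[
J(\bQ)=\frac{a_*}2\sum_i\big(1+\e^2W_\e(x_i)\big)-\frac12\sum_{i\ne j}\Psi(\xi_i-\xi_j)+\frac12\int P\Pi-\frac14\int\mathcal R,
\]
where $\mathcal R=\bQ^4-\sum Q_i^4-4\sum_{i\ne j}Q_i^3Q_j$. Each monomial of $\mathcal R$ has the form $Q_iQ_jQ_kQ_l$ with $i\ne j$ and $k\ne l$. So $0\le\mathcal R\le C\Pi^2\le CQ(d)\Pi$ by \eqref{Pisup}. Finally, splitting the integral at $|y|=2R/\e$ gives $\int P\Pi\le C\e^2\int\Pi+Cn\e^4$.
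\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{S6}

The bound $a\le C(1+\omega_+)$ is part of Proposition \ref{conf}. For the other statements it suffices to consider an arbitrary sequence of solutions with $\e\to0$, and we may pass to subsequences.

\subsection{The decomposition}\

Let $\xi_i=x_i/\e$ be the local maximum points of $v$. At each of them $v\ge1$. So by \eqref{decay} we have $x_i\in B_R$, after enlarging $R$.

By Proposition \ref{local}, $v(\xi_i+\cdot)\to Q$ in $C^2_{\rm loc}$, uniformly in $i$. The only critical point of $Q$ is non-degenerate. Hence the $\xi_i$ are finite in number and their mutual distances are at least some $d\to\infty$. At points whose distance to all the $\xi_i$ tends to infinity, the local limit is $0$, because a limit $Q$ would produce a nearby maximum. Thus $\phi=v-\bQ$ satisfies $\|\phi\|_{L^\infty}\to0$. This proves Theorem \ref{thm1}(1).

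We have $\mathcal L\phi=-E+3\bQ\phi^2+\phi^3$, and $\|\phi\|_*<\infty$ by \eqref{decay}. Since $\nabla v(\xi_i)=0$, we also have $|\nabla\phi(\xi_i)|\le Cq_i\le C\varpi(\xi_i)$. Lemma \ref{linear} and \eqref{error} give $\|\phi\|_*\le C+o(1)\|\phi\|_*$. Hence
\begin{equation}\label{phi}
|\phi|\le C\varpi .
\end{equation}

\subsection{The identity of Pohozaev type and the mass}\

Let $S=\sum\sigma_i$. By \eqref{phi} and \eqref{powers},
\begin{equation}\label{L2L4}
a=na_*+\int\Pi+O(S),\qquad\int v^4=2na_*+O(S).
\end{equation}
By \eqref{qPi} and \eqref{phi}, $\|v^2-\sum Q_i^2\|_{L^1}=o(n)$. So for every continuous function $f$ of polynomial growth,
\begin{equation}\label{empirical}
\int f(\e y)v^2\dd y=a_*\sum_if(x_i)+o(n).
\end{equation}
Multiplying \eqref{eqv} by $y\cdot\nabla v$ and integrating, we obtain
\begin{equation}\label{poho}
a-\frac12\int v^4=-\e^2\int\Big(W+\frac12x\cdot\nabla W\Big)(\e y)\,v^2\dd y .
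\end{equation}
The right side is $O(n\e^2)$. So \eqref{L2L4} and \eqref{qPi} give
\[
\int\Pi\le CS\le Cn\e^2+\frac Cd\int\Pi .
\]
Since $d\to\infty$, we arrive at
\begin{equation}\label{key}
\int\Pi\le Cn\e^2,\qquad\sum_iq_i=o(n\e^2).
\end{equation}
As $v$ is a solution, $J(v)=\frac14\int v^4$. Lemma \ref{energy} and \eqref{key} then yield
\[
\frac12\int v^4=na_*+a_*\e^2\sum_iW(x_i)+o(n\e^2).
\]
Together with \eqref{poho} and \eqref{empirical}, this proves \eqref{mass}.

By \eqref{key}, $q_i\le\e^2$ for all but $o(n)$ indices. The corresponding points $x_i$ are at mutual distance at least $(1-o(1))\e\log\omega$. They lie in $B_R$, so $n\le C\omega/\log^2\omega$. This is Theorem \ref{thm1}(2). Applying \eqref{thue} to the same points, with $f=(x\cdot\nabla W)_-$, we get
\[
-\sum_ix_i\cdot\nabla W(x_i)\le\Big(\frac2{\sqrt3}\int(x\cdot\nabla W)_-+o(1)\Big)\frac\omega{\log^2\omega}.
\]
With \eqref{mass}, this gives the upper bound in \eqref{window}. The lower bound is proved at the end of this section.

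\subsection{The balance law}\

Pass to a subsequence along which $\{x_i\}\to\mathcal K$ and $\frac1n\sum\delta_{x_i}\rightharpoonup\mu$. By \eqref{empirical}, $a=(1+o(1))na_*$ and $u^2\dd x\rightharpoonup\mu$. Let $\be_{ij}$ be the direction of $\xi_j-\xi_i$, and set
\[
\Theta=2\sum_{i\ne j}Q_iQ_j\,\be_{ij}\otimes\be_{ij}.
\]
Let $T_\e$ be the image of $(a\e^2)^{-1}\Theta\dd y$ under $y\mapsto\e y$. By \eqref{key} these measures have bounded mass. Since $\Pi\le\bQ^2$, their mass outside any neighbourhood of $\mathcal K$ is exponentially small. So, along a subsequence, $T_\e\rightharpoonup T$, where $T$ is a nonnegative matrix-valued measure on $\mathcal K$.

Consider the stress tensor
\[
\mathsf S(w)=\big(|\nabla w|^2+w^2-\tfrac12w^4\big)I-2\nabla w\otimes\nabla w .
\]
We have $\dv\mathsf S(Q_i)=0$ and $\dv(\mathsf S(v)+Pv^2I)=v^2\nabla P$. Fix $X\in C_c^\infty(\R^2;\R^2)$ and $L\ge1$, and define
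\[
Y(y)=\e^{-1}X\Big(\e y-\e\sum_i\chi\Big(\frac{y-\xi_i}L\Big)(y-\xi_i)\Big).
\]
For $d>4L$, we have $|\nabla Y|\le C$ with $C$ independent of $L$. Moreover $\nabla Y=0$ in $\bigcup B_L(\xi_i)$, and $\nabla Y=\nabla X(\e y)$ outside $\bigcup B_{2L}(\xi_i)$. Integration by parts gives
\begin{equation}\label{test}
\int v^2\,Y\cdot\nabla P=-\int\Big(\mathsf S(v)-\sum_i\mathsf S(Q_i)+Pv^2I\Big):\nabla Y .
\end{equation}
The left side equals $a\e^2\big(\int X\cdot\nabla W\dd\mu+o(1)\big)$. We estimate the right side on the support $\Omega$ of $\nabla Y$.

\smallskip\noindent$\clubsuit$ On $\Omega$ we have $\bQ+|\nabla\bQ|\le Ce^{-L/2}$. By \eqref{phi} and interior estimates, we also have $|\phi|+|\nabla\phi|\le C\varpi$ there. Since $\int\varpi\le Cn\e^2$ and $\int_\Omega v^2\le(Ce^{-L}+o(1))n$,
\[
\int_\Omega\big(|\mathsf S(v)-\mathsf S(\bQ)|+Pv^2\big)\le\big(Ce^{-L/2}+o(1)\big)n\e^2 .
\]

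\noindent$\clubsuit$ By \eqref{pairstress}, \eqref{powers} and \eqref{key}, $\int\big|\mathsf S(\bQ)-\sum\mathsf S(Q_i)-\Theta\big|=o(n\e^2)$.

\smallskip\noindent$\clubsuit$ By \eqref{Pisup} and \eqref{key}, the integral of $|\Theta|$ over $\bigcup B_{2L}(\xi_i)$ is at most $CL^2\sum q_i=o(n\e^2)$.

\smallskip
Divide \eqref{test} by $a\e^2$, let $\e\to0$, and then let $L\to\infty$. We obtain
\begin{equation}\label{weak}
\int X\cdot\nabla W\dd\mu=-\int\nabla X:\dd T ,
\end{equation}
which is \eqref{balance}.

Suppose that $\mathcal K$ lies on a smooth simple closed curve $\gamma$, with unit normal $\nu$ and signed distance function $t$. Taking $X=t\nabla t$ near $\gamma$ gives $\int\nu\otimes\nu:\dd T=0$. Since $T\ge0$, this forces $T=\gamma'\otimes\gamma'\,\tau$ with $\tau\ge0$. Then \eqref{weak} says that $(\tau\gamma')'=\mu\nabla W$. Theorem \ref{thm2} is proved.

Finally, take $X=x$ near $\mathcal K$ in \eqref{weak}. This gives
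\[
\lim\frac1n\sum_ix_i\cdot\nabla W(x_i)=-\operatorname{tr}T(\R^2)\le0 .
\]
By \eqref{mass}, $a-na_*\ge-o(n/\omega)$. With Theorem \ref{thm1}(2), this is the lower bound in \eqref{window}. The last assertion of Theorem \ref{thm1} follows from \eqref{window} and $a\le C(1+\omega_+)$. \qed

\section{Proof of Theorem \ref{thm3}}\label{S7}

Arguing by contradiction and passing to a subsequence, it suffices to consider a sequence $n\to\infty$ with
\[
a=na_*+\delta,\qquad\delta>0,\qquad\delta\log^2n\to\kappa\in[0,\kappa_D),
\]
and to solve \eqref{GP} for large $n$. By Theorem \ref{thm1}, any solution then has exactly $n$ local maxima. We look for a critical point, with $U>0$, of the functional
\[
\mathcal I(U,\omega)=\int\Big(\frac12|\nabla U|^2+\frac12(\omega+W)U^2-\frac14U^4\Big)\dd x-\frac12a\omega
\]
on $\mathcal H\times\R$. Then $u=U/\sqrt a$ solves \eqref{GP} with $\lambda=-\omega$.

\subsection{The projected problem}\

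Let $K$ be a large constant, to be fixed in terms of $W$ and $D$. Define $d=d(\omega)$ by $Q(d)=K\e^2$, so that $d=(1+o(1))\log\omega$. Let
\[
\Lambda=\big\{(\mathbf x,\omega)\in\overline D^{\,n}\times[n,\infty):\ |x_i-x_j|\ge\e d\ \text{ for }i\ne j\big\}.
\]
Comparing areas, we see that for large $n$,
\begin{equation}\label{count}
n\le C\omega/\log^2\omega\qquad\text{on }\Lambda .
\end{equation}
In particular $\omega>n$ on $\Lambda$. For $(\mathbf x,\omega)$ in a neighbourhood of $\Lambda$ we solve
\begin{equation}\label{proj}
-\Delta v+(1+P)v-v^3=\sum_ic_i\cdot Z_i,\qquad v=\bQ+\phi,\qquad\int\phi Z_i=0\ \text{ for all }i .
\end{equation}
The linear problem $\mathcal L\phi=g+\sum c_i\cdot Z_i$, $\int\phi Z_i=0$, is Fredholm of index zero on $\mathcal H\times\R^{2n}$. If $\|g\|_*<\infty$, then \eqref{kato} shows that its solutions are bounded, and then that $\|\phi\|_*<\infty$. So by Lemma \ref{linear} it is uniquely solvable, with $\|\phi\|_*\le C\|g\|_*$.

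We take $g=-E+3\bQ\phi^2+\phi^3$. Since $\sup\varpi=o(1)$, the contraction mapping principle gives a solution of \eqref{proj} with $\|\phi\|_*\le C$. The same linear estimate shows that it is the only solution with small $\|\phi\|_{L^\infty}$, and that the linearization of \eqref{proj} at it is invertible. We apply the implicit function theorem in the original variable $x$. It shows that $U_{\mathbf x,\omega}=\e^{-1}v(\cdot/\e)\in\mathcal H$ is a $C^1$ function of $(\mathbf x,\omega)$.

Define
\[
F(\mathbf x,\omega)=\mathcal I(U_{\mathbf x,\omega},\omega)=\omega J(v)-\tfrac12a\omega .
\]
Lemma \ref{energy} applies. By \eqref{qPi} and \eqref{count}, its error term multiplied by $\omega$ is at most $C_Kn\e^2\log\omega\le C_K/\log\omega$. Hence, uniformly on $\Lambda$,
\begin{equation}\label{F}
F=\frac{a_*}2\sum_iW_\e(x_i)-\frac\omega2\sum_{i\ne j}\Psi(\xi_i-\xi_j)-\frac12\delta\omega+o(1).
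\end{equation}
The total error is $o(1)$, so \eqref{F} detects the displacement of a single point.

\subsection{Solving the reduced problem}\

Choose $h_*\in(h,\max_{\overline D}W]$ such that
\[
\frac{2a_*}{\sqrt3}\int_D(W-h_*)_+=\kappa .
\]

\step1 We claim that $\Lambda\ne\emptyset$ and
\begin{equation}\label{lower}
\sup_\Lambda F\ge\frac{a_*}2nh_*-o(n).
\end{equation}
Let $h<h'<h_*$. There is a finite union of squares $D'\subset D$ with $\frac{2a_*}{\sqrt3}\int_{D'}(W-h')>\kappa$. We can choose
\[
\omega=(1+o(1))\frac{\sqrt3\,n\log^2n}{2|D'|}
\]
so that a triangular lattice of mesh $\e\log\omega$ has between $n$ and $n+o(n)$ points in $D'$. Let $\mathbf x$ consist of $n$ of them. Since $\omega Q(\log\omega)\to0$, we have $(\mathbf x,\omega)\in\Lambda$, and the interaction term in \eqref{F} is $o(n)$. Thus
\[
\frac Fn\to\frac{a_*}2\Big(h'+\frac1{|D'|}\Big(\int_{D'}(W-h')-\frac{\sqrt3\,\kappa}{2a_*}\Big)\Big)>\frac{a_*}2h' .
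\]
Letting $h'\uparrow h_*$ proves \eqref{lower}.

Since $\delta>0$, \eqref{F} shows that $F\to-\infty$ as $\omega\to\infty$. So $F$ attains its maximum on $\Lambda$. From now on $(\mathbf x,\omega)$ denotes a maximum point.

\step2 We claim that
\begin{equation}\label{few}
\sum_i(h_*-W(x_i))_+=o(n).
\end{equation}
By \eqref{F}, \eqref{lower} and $\Psi>0$,
\[
a_*\sum_i(h_*-W(x_i))_+\le a_*\sum_i(W(x_i)-h_*)_+-\delta\omega+o(n).
\]
If $\kappa=0$, the sum on the right vanishes and \eqref{few} follows. If $\kappa>0$, the inequality first gives $\delta\omega\le Cn$. Then \eqref{thue} with $f=(W-h_*)_+\mathbf 1_D$, together with $\omega\ge n$, gives
\[
a_*\sum_i(W(x_i)-h_*)_+\le(\kappa+o(1))\frac\omega{\log^2\omega}\le(1+o(1))\delta\omega=\delta\omega+o(n).
\]
Again \eqref{few} follows.

\step3 We show that $(\mathbf x,\omega)$ is an interior point of $\Lambda$. Fix $\eta>0$ and a disc $B\subset D$ on which $h+\eta\le W\le h_*-\eta$. By \eqref{few}, only $o(n)$ of the points lie in $B$. By \eqref{count}, the discs of radius $2\e\log\omega$ around them have total area $o(1)$. So there is a point $x_0\in B$ at distance at least $2\e\log\omega$ from all the $x_j$. With $\xi_0=x_0/\e$, we have $\omega\sum_j\Psi(\xi_0-\xi_j)=o(1)$.

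Replacing any one point $x_i$ by $x_0$ gives another element of $\Lambda$. By maximality and \eqref{F},
\[
\omega\sum_{j\ne i}\Psi(\xi_i-\xi_j)\le\frac{a_*}2\big(W(x_i)-W(x_0)\big)+o(1).
\]
First, this gives $W(x_i)\ge h+\eta-o(1)$, so $x_i\notin\partial D$. Second, with \eqref{pair} it gives $\omega Q(\xi_i-\xi_j)\le C_2$ for all $j\neq i$, where $C_2$ does not depend on $K$. We fix $K>C_2$. Then $|x_i-x_j|>\e d$ for all $i\ne j$. Since also $\omega>n$, the maximum point is interior.

\subsection{The multipliers and the mass constraint}\

At the maximum point, differentiation in $\xi_j$ and \eqref{proj} give
\[
0=\sum_i\int(c_i\cdot Z_i)\big(\nabla_{\xi_j}\phi-\nabla Q_j\big).
\]
Differentiating $\int\phi Z_i=0$ shows that $\int Z_i\otimes\nabla_{\xi_j}\phi$ is zero for $i\ne j$ and is $o(1)$ for $i=j$. As in the proof of Lemma \ref{linear}, we get $|c_j|\le o(1)\max_i|c_i|$ for every $j$. So all the $c_j$ vanish, and $\partial_U\mathcal I=0$ at $(U_{\mathbf x,\omega},\omega)$. Consequently
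\[
0=\partial_\omega F=\frac12\Big(\int U_{\mathbf x,\omega}^2-a\Big),
\]
which is the mass constraint.

Finally, $v\ge-C\varpi\ge-\frac12$ and $v\to0$ at infinity. At a negative minimum we would have $\Delta v=(1+P-v^2)v<0$, which is impossible. So $v\ge0$, and $v>0$ by the strong maximum principle. This completes the proof of Theorem \ref{thm3}. \qed

\end{document}
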